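# Rigorous Theory of Single-Particle Properties of the Low-Density Electron Gas Using Force Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact ground states of three-dimensional jellium at large $r_s$, uniformly in the volume and with no assumption about the phase. The spectral function has a pseudogap of width at least $c/r_s$, in which the momentum-averaged weight is $O(e^{-c\sqrt{r_s}})$. Under a weak convexity condition on the particle number, which can always be met when taking the thermodynamic limit, we also control each individual momentum. The largest occupation number is of exact order $r_s^{-3/4}$. For $|k|\le r_s^{1/4}k_F$ the quasiparticle residue is $O(r_s^{-3/2})$, and any jump of the momentum distribution is $O(r_s^{-9/8})$. The limiting spectral function is the distribution of the electrostatic potential at a random point.

## I. Introduction

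Most theories of the single-particle properties of the electron gas begin with the Fermi sea. The random-phase approximation (RPA) gives the momentum distribution of Daniel and Vosko [1]. Setlur [2] proposed to go further without presupposing a Fermi liquid. His sea-boson formula has a jump $1/(1+S_A+S_B)$, where $S_A$ and $S_B$ are self-consistent sums over density modes. The weights in these sums are postulated, and there is no error estimate.

The rigorous work done since then concerns weak coupling. The RPA momentum distribution has been derived for trial states in a mean-field scaling [3]. The high-density correlation energy has been obtained in the thermodynamic limit [4]. For the Hubbard and Kondo models there are bounds on the deviation of the occupation numbers from their free values [5]. Monte Carlo calculations cover the metallic densities [6].

At strong coupling one usually assumes a Wigner crystal. An oscillator model then gives occupation numbers of order $r_s^{-3/4}$ [7], and a crystal has a tunnelling gap [8]. Coulomb gaps and the distribution of local potentials are also familiar from glasses and lattice models [9]. Crystallization of three-dimensional jellium is unproved, however, even classically. We know of no earlier proof that the quasiparticle weight becomes small at low density.

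Here we prove this for the full Coulomb Hamiltonian. There are three ingredients.

(i) **Force balance.** In a low-energy state the force on an electron is small with overwhelming probability. Adding or removing an electron spoils the balance of its neighbours. We use estimates of Agmon's type [10], together with mean-value arguments modelled on those for classical charges [11].

(ii) **A splitting of the electron operator** into a part that raises the energy and a part that lowers it. This is a continuum analogue of the splitting into Hubbard bands [12].

(iii) **Dressed fermions** with exact anticommutation rules. They let the Pauli principle turn local estimates into estimates at a single momentum, despite the long range of the interaction.

## II. Single-Particle Properties Without Assuming a Phase

Let us measure lengths in units of $\rho^{-1/3}$ and energies in units of $e^2\rho^{1/3}$. Then $N$ spin-½ electrons occupy a torus of volume $V=L^3=N$, and

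$$H=T+W=\sum_j \frac{p_j^2}{2}+\sum_{i<j}w(x_i-x_j),\qquad w(x)=\frac1V\sum_{q\ne0}\frac{4\pi}{q^2}e^{iq\cdot x}. \tag{1}$$

Here $p=-i\hbar\nabla$, and the effective Planck constant is given by $\hbar^2=(3/4\pi)^{1/3}/r_s$. We put $\epsilon_k=\hbar^2k^2/2$. For any function $h$ we write $h[x]=\sum_jh(x-x_j)$, so that $w[x]$ is the electrostatic potential at $x$.

Let $E_M$ be the ground-state energy of $M$ electrons in the same box, and set $\mu_-=E_N-E_{N-1}$ and $\mu_+=E_{N+1}-E_N$. Fix a ground state $\Psi$ and a spin direction, with field operator $\psi_x$ and modes $c_k$. The spectral function is $A=A^-+A^+$, where

$$A^-(k,\omega)=\langle c_k^\dagger\,\delta(\omega-E_N+H)\,c_k\rangle,\qquad A^+(k,\omega)=\langle c_k\,\delta(\omega-H+E_N)\,c_k^\dagger\rangle .$$

The momentum distribution is $n(k)=\int A^-d\omega$. For a constant $\Delta>0$, let $Z(k)$ be the weight of $A(k,\cdot)$ in $[\mu_--\Delta,\ \mu_++\Delta]$. It bounds the residue of every quasiparticle pole in this window.

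We give the final answers first.

**Theorem.** *There are positive constants $\Delta,c,C,\hbar_0,N_0$ such that the following holds for $\hbar\le\hbar_0$, $N\ge N_0$ and every ground state.*

*(a) For every $k_0$,*
$$\frac1N\sum_{|k-k_0|\le1}Z(k)\le Ce^{-c/\hbar}.$$

*Suppose in addition that $N$ is regular, meaning that $\mu_-\le\mu_++\Delta$. Put $\delta_k=\hbar^{3/2}+\hbar^2|k|$.*

*(b) For every $k$ we have $n(k)\le C\hbar^{3/2}$. For some $k$ and spin, $n(k)\ge c\hbar^{3/2}$.*

*(c) If $\epsilon_k,\epsilon_{k'}\le\Delta$, then*
$$Z(k)\le C\delta_k^2,\qquad |n(k)-n(k')|\le C\hbar^{3/4}(\delta_k+\delta_{k'})+C\hbar^2|k-k'|.$$

*(d) If $\epsilon_k\le\Delta$, then for all $t\ge0$,*
$$\Big|\int e^{-t(\omega-\mu_+)}A^+(k,\omega)\,d\omega-\frac{e^{-t\epsilon_k}}V\int\big\langle e^{-t\max(w[x]-\mu_+,\,0)}\big\rangle\,dx\Big|\le C\delta_k .$$

For $|k|=O(\hbar^{-1/2})$ we have $\delta_k=O(\hbar^{3/2})$, which gives the exponents in the abstract. Part (c) applies to a Fermi surface of any shape. It shows that a jump is negligible even compared with the largest occupation number.

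Regularity restricts only the choice of $N$. The appendix shows that $|E_M-E_{M-1}|\le C$ for $M\le2V$. This difference therefore cannot fall by $\Delta/2$ at each of more than $4C/\Delta$ consecutive steps. Every block of a fixed number of consecutive particle numbers thus contains a regular one. Rescaling it to unit density changes $\hbar$ and the energies only by factors $1+O(1/V)$.

We do not prove crystallization or that the jump is exactly zero. We do not expect the powers in (c) to be optimal. The threshold $\hbar_0$ is not computed, and nothing is claimed about metallic densities.

Every quantity in the theorem is the expectation of an operator that commutes with translations. We may therefore assume that $\Psi$ has a definite total momentum. The probability distribution $|\Psi|^2$ is then translation invariant.

## III. Force Balance and the Pseudogap

### A. Local Energy Inequalities

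In the fundamental cell, the derivatives of order $j$ of $w-|x|^{-1}$ are $O(L^{-1-j})$. Take $a\le1/4$. Let $\eta$ be a smooth, radial, nonincreasing unit charge supported in the ball $B(0,a)$, with $\eta\ge4$ on $B(0,a/2)$. Put

$$u=|x|^{-1}-\eta*|x|^{-1},\quad w_0=w-u,\quad \phi(x)=w_0[x],\quad U(x)=u[x],\quad \nu(x)=\eta[x].$$

By Newton's theorem, $u\ge0$ and $u$ vanishes outside $B(0,a)$. For $N$ electrons, $\nabla^2\phi=4\pi(1-\nu)$.

We control the surroundings of a point with the variable

$$K(x)=1+\int(1+|x-y|)^{-4}\,|w[y]|\,dy .$$

For $N$ or $N\pm1$ electrons it has three properties.

- Testing Poisson's equation against unit bump functions gives $\sum_j(1+|x-x_j|)^{-4}\le CK(x)$.
- For fixed $R$, the function $w[y]-\sum_{|x_j-x|<2R}|y-x_j|^{-1}$ has constant Laplacian in $B(x,2R)$. Its $C^3$ norm on $B(x,R)$ is therefore at most $CK(x)$. The same bound holds for $\phi$.
- The gradient of $K(x)$ in $x$ and all the $x_j$ has length at most $CK(x)$. Adding or removing an electron changes $K$ by at most $C$.

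For a real Lipschitz function $G$ of the positions we have the standard identity

$$\langle G\Xi,(H-E)G\Xi\rangle=\mathrm{Re}\langle G^2\Xi,(H-E)\Xi\rangle+\tfrac12\hbar^2\big\||\nabla G|\Xi\big\|^2. \tag{2}$$

We combine it with two comparisons between neighbouring particle numbers.

*Removal.* Single out the first electron and call the rest $X$. Dropping its kinetic energy gives

$$H\ge H_X+w[x_1;X], \tag{3}$$

where $w[x_1;X]$ is the potential of $X$ at $x_1$. On functions antisymmetric in $X$ we have $H_X\ge E_{N-1}$.

*Insertion.* Suppose $\Xi$ vanishes whenever an electron lies in $B(y,\sqrt\hbar)$. Form $\Xi'$ by adding an electron in a smooth radial orbital filling that ball. Then $\|\Xi'\|=\|\Xi\|$, and Newton's theorem gives

$$\langle\Xi',H\Xi'\rangle\le\langle\Xi,(H+w[y]+C\hbar)\Xi\rangle. \tag{4}$$

We also need a tunnelling estimate. Let $P$ project on the $M$-electron states of energy at most $E_M+\delta$. Let $0\le f\le1$ and $|\nabla f|\le\kappa$. Suppose that $H-E_M\ge2\delta$ in expectation on all vectors $f^mP\Xi$ with $m\ge1$. Then (2) gives

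$$2\delta\|f^mP\|^2\le\delta\|f^mP\|^2+\tfrac12(\hbar m\kappa)^2\|f^{m-1}P\|^2 .$$

The norm is at least halved at each step up to $m=\sqrt{\delta/2}/(\kappa\hbar)$. Hence

$$\|1_{\{f=1\}}P\|\le2\exp\big(-c\sqrt\delta/(\kappa\hbar)\big). \tag{5}$$

Write $\|Y\|_{(m)}=\langle|Y|^m\rangle^{1/m}$. The appendix proves the preliminary bounds

$$|\mu_\pm|\le C,\qquad \langle T\rangle\le C\hbar N,\qquad \|K(0)\|_{(m)}\le C\quad(m\le1/\hbar). \tag{6}$$

### B. Typical Configurations

Call an event *rare* if its probability is at most $Ce^{-c/\hbar}$. If $\mathcal F(y)$ is an event translated to the point $y$, and $B=B(0,1)$, then

$$\mathrm{Prob}\,\mathcal F(x_1)=|B|^{-1}\Big\langle\sum_{x_j\in B}1_{\mathcal F(x_j)}\Big\rangle .$$

The ball contains at most $CK(0)$ electrons. By (6) and the Schwarz inequality, an event is rare at $x_1$ exactly when it is rare for it to occur at some electron in a fixed ball.

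*The potential is bounded.* By (6), the events $K(0)>K_0$ and $K(x_1)>K_0$ are rare for a suitable $K_0$.

*There are no large voids.* If $B(z,R_0)$ is empty, the mean of $\phi$ over $B(z,R_0-1)$ exceeds $\phi(z)$ by $c(R_0-1)^2$. By (6), this difference has norm $\|\cdot\|_{(m)}$ bounded independently of $R_0$. So a void is rare for some fixed $R_0$. Put $R_1=2R_0+3$.

*The electrons are separated.* Suppose $K(x_1)\le2K_0$ and $x_1$ has a neighbour within $20\lambda$. Then $w[x_1;X]\ge1/(20\lambda)-C\ge\mu_-+2$, provided $\lambda$ is a small enough constant. Apply (3) and (5), with $f$ a product of cutoffs in $K(x_1)$ and in the nearest-neighbour distance. A neighbour within $10\lambda$ is then rare.

*The forces are small.* Fix $K_1$ so large that $K(0)\le K_0$ implies $K\le K_1$ on $B(0,R_1+1)$, even after one electron is added or removed. Take a point $z$, a signed coordinate direction $e$, and $0<\zeta\le1$. For $t=1,2,3$, let $\mathcal W_t(z,e,\zeta)$ be the set of configurations in which

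- $K(z)\le tK_1$;
- the electron nearest to $z$ is within $t\lambda$ of it, and all others are at distance at least $(9-t)\lambda$;
- the force $F$ on the nearest electron satisfies $e\cdot F\ge\zeta/t$.

In a state supported in $\mathcal W_3$ the nearest electron is identified by its position. We can translate it rigidly by $c_1\zeta e$ without changing the norm, the antisymmetry or the kinetic energy. The second derivatives of its potential are bounded. For small $c_1$ the potential energy therefore falls by at least $c_0\zeta^2$, where $c_0=c_1/6$. Thus, for $M=N$ and $M=N\pm1$,

$$H-E_M\ge c_0\zeta^2\quad\text{on states supported in }\mathcal W_3(z,e,\zeta). \tag{7}$$

A product of four cutoffs gives a symmetric function $f_{z,e}$ which is 1 on $\mathcal W_1$ and 0 outside $\mathcal W_2$. Its gradient, including the derivative in $z$, is at most $C/\zeta$. Apply (5) for a finite net of points $z$. For any fixed $R$ this yields

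$$\mathrm{Prob}\{\text{some electron in }B(0,R)\text{ feels a force}\ge\zeta\}\le Ce^{-c\zeta^2/\hbar}. \tag{8}$$

### C. Adding, Removing or Moving an Electron

Set $\zeta_0=1/[4(R_1+1)^2]$ and $\Delta=c_0\zeta_0^2/10$.

Outside a rare event there is an electron $\xi$ with $3\le|\xi|\le R_1$, with no neighbour within $10\lambda$, and with force less than $\zeta_0$. Adding or removing an electron in $B(0,1)$ changes this force by at least $3\zeta_0$. Consequently,

$$\text{the new configuration lies in }\mathcal W_1(z,e,\zeta_0)\text{ for some }e\text{ and every }z\in B(\xi,\lambda). \tag{9}$$

Let $h$ be the normalized orbital proportional to $e^{ik_0\cdot x}1_{B(0,1)}$. By (9), the vectors $c(h)\Psi$ and $c^\dagger(h)\Psi$ are supported in a fixed finite union of sets $\mathcal W_1$, up to errors of norm $Ce^{-c/\hbar}$. By (5) and (7), their projections on energies up to $E_{N\mp1}+\Delta$ are exponentially small.

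Different momenta contribute orthogonally to these projections. The weight of $h$ on each plane wave with $|k-k_0|\le1$ is at least $c/V$. **This proves (a).**

Next let us move an electron. Put $\Psi_x=\psi_x\Psi$. We claim that

$$\gamma(x-y):=\big\langle|\Psi_x|,|\Psi_y|\big\rangle\le C\exp\big(-c\min(|x-y|^2,1)/\hbar\big). \tag{10}$$

The map $v\mapsto v/|v|^3$ has an inverse which is Lipschitz away from the origin. For large $L$ and $\xi\in B(x,R_1)$, it follows that

$$|\nabla w(\xi-x)-\nabla w(\xi-y)|\ge2\zeta,\qquad \zeta=c\min(|x-y|,1).$$

Let $\mathcal A$ be the event that $B(x,R_1)$ contains at least two electrons and that all electrons in it feel forces less than $\zeta$. The configurations $X\cup\{x\}$ and $X\cup\{y\}$ cannot both lie in $\mathcal A$. Hence

$$\gamma(x-y)\le\|\psi_x1_{\mathcal A^c}\Psi\|+\|\psi_y1_{\mathcal A^c}\Psi\| .$$

Average each squared norm over translations of length at most one. The density then becomes a local particle number, bounded by $CK$. The Schwarz inequality, (8) and the absence of voids give (10).

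### D. A Gap in the Potential

The constants $K_0,R_0,\lambda,\Delta$ can all be fixed using $a=1/4$. We now choose a smaller $a<\lambda$. If an electron lies within $2a$ of the origin, then $\phi(0)\ge1/(3a)-CK(0)$, with $C$ independent of $a$. We take $a$ so small that $1/(3a)-CK_0>\mu_++5\Delta$.

With this choice, outside rare events,

$$\phi(x_1;X)\le\mu_--4\Delta,\qquad \phi(0)\ge\mu_++4\Delta. \tag{11}$$

For the first inequality, multiply $f_{x_1+z,e}(X)$, taken at $\zeta=\zeta_0$, by a cutoff which is 1 for $\phi(x_1;X)\ge\mu_--4\Delta$ and 0 below $\mu_--5\Delta$. On the support, (3) and (7) give $H-E_N\ge5\Delta$. Now use (5). By (9), finitely many pairs $(z,e)$ suffice.

For the second inequality we may assume that no electron lies within $2a$ of the origin. Multiply $f_{z,e}$, evaluated with an extra electron at the origin, by two cutoffs. One is 1 for $\phi(0)\le\mu_++4\Delta$ and 0 above $\mu_++5\Delta$. The other is 1 when $B(0,2a)$ is empty and 0 when $B(0,a)$ is occupied.

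On the support, $U(0)=0$. For small $\hbar$ the state $\Xi'$ of (4) is supported in $\mathcal W_3$. Thus $H-E_N\ge5\Delta-C\hbar$, and (5) and (9) apply again.

## IV. Improved Theory at a Single Momentum

### A. Can a Thin Set of Momenta Escape the Pseudogap?

Part (a) would still allow a large residue on a very thin shell of momenta. To exclude this we need the Pauli principle. From now on $N$ is regular.

A *symbol* is a translation-covariant family of operators $b_x$, defined for each particle number. To it we attach

$$\hat b_k=V^{-1/2}\int e^{-ik\cdot x}b_x\psi_x\,dx,\qquad |b\rangle=\big(\hat b_k\Psi,\ \overline{\hat b_k^\dagger\Psi}\big).$$

The squared norm of $|b\rangle$ is $\|b\|_k^2=\langle\{\hat b_k,\hat b_k^\dagger\}\rangle$. Bounding a composite fermion operator by its anticommutator is the idea behind Erdahl's conditions on density matrices [13].

Let $\Pi_-$ and $\Pi_+$ project on the first and second components, and let $\Omega=(E_N-H)\oplus(H-E_N)$. Then $\Omega$ represents the commutator $[\,\cdot\,,H]$, and $A(k,\cdot)$ is its spectral measure in the vector $|1\rangle$.

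The anticommutation rules give

$$\|b\|_k^2=\|b_0^\dagger\Psi\|^2+\int e^{-ik\cdot r}\mathcal E(r)\,dr,$$
$$\mathcal E(x-y)=\langle b_y\Psi_y,b_x\Psi_x\rangle-\langle\psi_yb_x^\dagger\Psi,\psi_xb_y^\dagger\Psi\rangle. \tag{12}$$

Consider first $b_x=G(\phi(x))\,\ell_x$. Here $|\ell_x|\le1$, and $\ell_x$ depends only on the positions of the electrons in $B(x,a)$. Write $G(\phi)=\int e^{is\phi}d\hat G(s)$ and $|G|_*=\int(1+|s|)^2|d\hat G(s)|$. We claim that

$$\|b\|_k^2=\langle|b_0|^2\rangle+\int_{|r|\le1}e^{-ik\cdot r}\mathcal E(r)\,dr+O(|G|_*^2e^{-c/\hbar}),\qquad |\mathcal E|\le2|G|_*^2\,\gamma. \tag{13}$$

The bound on $\mathcal E$ is immediate. For $b^s=e^{is\phi}\ell$, the two terms of $\mathcal E$ cancel when $|r|>a$, because $w_0$ is even. Thus $\|b^s\|_k\le C$. For general $G$ and $|r|>a$,

$$\mathcal E(r)=\iint d\hat G(s)\,\overline{d\hat G(s')}\,\big(1-e^{i(s-s')w_0(r)}\big)\,\langle b^{s'}_0\Psi_0,b^s_r\Psi_r\rangle .$$

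Cut the factor in parentheses smoothly into dyadic shells $|r|\sim R'\ge R$. On each shell, its derivatives of order $j\le2$ are at most $C(1+|s-s'|)^2R'^{-1-j}$. By Parseval's identity and the Schwarz inequality, the moduli of its Fourier coefficients sum to at most $C(1+|s-s'|)^2/R'$.

Each Fourier component only shifts $k$. So these shells contribute at most $C|G|_*^2/R$ in total. The region $1\le|r|\le2R$ contributes at most $C|G|_*^2R^3e^{-c/\hbar}$, by (10). Choosing $R=e^{c/(4\hbar)}$ proves (13). If $L\le10R$, no cutting is needed.

Applying the Schwarz inequality to the remaining integral in (13), we also get

$$\|b\|_k^2\le C\langle K(0)|b_0|^2\rangle+C\|b_0\Psi_0\|^2+C|G|_*^2e^{-c/\hbar}. \tag{14}$$

Suppose such a symbol vanishes outside rare events, both in $\Psi$ and in $\Psi_0$. Then it is exponentially small at *every* momentum.

### B. The Two Parts of the Propagator

Fix a large $\Lambda$ such that $|\phi(0)|>\Lambda$ and $|\phi(x_1;X)|>\Lambda$ are rare. Choose smooth functions $0\le\chi_\pm\le1$ as follows.

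- $\chi_+$ is 1 on $[\mu_++4\Delta,\Lambda]$ and is supported in $[\mu_++3\Delta,\Lambda+1]$.
- $\chi_-$ is 1 on $[-\Lambda,\mu_--4\Delta]$ and is supported in $[-\Lambda-1,\mu_--3\Delta]$.

For $\tau\ge\tau_0=\hbar^2$, define

$$v_\tau=1-e^{-\tau u/10},\qquad \ell_\tau=\max(1-v_\tau[x],0)^{10},\qquad g^\pm_\tau=\chi_\pm(\phi)\,e^{\mp\tau(\phi-\mu_\pm)}\,\ell_\tau .$$

The factor $\ell_\tau$ takes care of the Coulomb singularity. It equals $e^{-\tau U}$ when at most one electron lies in $B(x,a)$. In all cases,

$$1-\tau U\le\ell_\tau\le e^{-\tau U},\qquad U\ell_\tau+|\partial_\tau\ell_\tau|\le C/\tau .$$

By (11) and (14), the symbol $1-\chi_+-\chi_-$ is exponentially small. Replacing $\chi_\pm$ by $g^\pm_{\tau_0}$ costs $O(\tau_0)$. This also follows from (14), using the separation of the electrons and $u\in L^2$. Hence

$$|1\rangle=|g^+_{\tau_0}\rangle+|g^-_{\tau_0}\rangle+O(\hbar^2). \tag{15}$$

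For a multiplicative symbol $g$, define the kinetic remainder $\mathcal Rg$ by

$$\Omega|g\rangle=|(\epsilon_k+\phi+U)g\rangle+|\mathcal Rg\rangle .$$

Our symbols are twice continuously differentiable, so $|g\rangle$ lies in the domain of $\Omega$. The appendix proves that, for $\theta=sw_0+s'v_\tau$ and $\tau\ge\tau_0$,

$$\|\mathcal Re^{i\theta[x]}\|_k\le C(1+|s|+|s'|)^2(1+\tau)^C\,e_k(\tau), \tag{16}$$

where

$$e_k(\tau)=\hbar^{3/2}\tau^{-1/4}+\hbar^2\tau^{-1}+\hbar^2|k| .$$

Each $g^\pm_\tau$ is a Fourier superposition of these exponentials. To see this, extend $\max(1-v,0)^{10}$ smoothly to $v<0$ with compact support. Its Fourier transform decays like $|s'|^{-11}$. The transform in $\phi$ decays rapidly and carries a factor $(1+\tau)^Ce^{-3\Delta\tau}$.

We now have the equation of motion

$$\big[\partial_\tau\pm(\Omega-\mu_\pm-\epsilon_k)\big]|g^\pm_\tau\rangle=\pm|\mathcal Rg^\pm_\tau\rangle+\big|\chi_\pm e^{\mp\tau(\phi-\mu_\pm)}(\partial_\tau\pm U)\ell_\tau\big\rangle .$$

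The last symbol vanishes outside rare events. For the upper sign it requires two electrons in $B(x,a)$. For the lower sign it requires both $U\ne0$, which is rare in $\Psi_0$, and $\chi_-\ne0$, which is rare in $\Psi$. Its local factor is at most $C\hbar^{-2}$. So (14) and (16) give

$$\big\|[\partial_\tau\pm(\Omega-\mu_\pm-\epsilon_k)]|g^\pm_\tau\rangle\big\|\le C(1+\tau)^Ce^{-3\Delta\tau}e_k(\tau). \tag{17}$$

Let $Q_+=1(\Omega\le\mu_++\Delta)$ and $Q_-=1(\Omega\ge\mu_--\Delta)$. Regularity gives $\Pi_-\le Q_+$ and $\Pi_+\le Q_-$. For $\tau_1\ge\tau_0$, differentiate

$$e^{\pm(\tau-\tau_1)(\Omega-\mu_\pm-\epsilon_k)}\,Q_\pm\,|g^\pm_\tau\rangle$$

in $\tau$, and integrate from $\tau_1$ to infinity. The operator in front has norm at most $e^{(\tau-\tau_1)(\Delta\mp\epsilon_k)}$. Equation (17) therefore yields

$$\|Q_+|g^+_{\tau_1}\rangle\|\le C\Big(\hbar^{3/2}+\frac{\hbar^2|k|}{1+\epsilon_k}\Big)\le C\min(\delta_k,\hbar)\quad\text{for all }k, \tag{18}$$

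$$\|Q_-|g^-_{\tau_1}\rangle\|\le C\delta_k\quad\text{for }\epsilon_k\le\Delta. \tag{19}$$

### C. Momentum Distribution, Residue and Line Shape

By (10), $\int_{|r|\le1}\gamma\le C\hbar^{3/2}$ and $\int_{|r|\le1}|r|\gamma\le C\hbar^2$. By (11), $\langle|g^-_{\tau_0}|^2\rangle$ is exponentially small. Thus (13) gives

$$\|g^-_{\tau_0}\|_k^2\le C\hbar^{3/2},\qquad \big|\|g^-_{\tau_0}\|_k^2-\|g^-_{\tau_0}\|_{k'}^2\big|\le C\hbar^2|k-k'|+Ce^{-c/\hbar}. \tag{20}$$

Since $n(k)=\|\Pi_-|1\rangle\|^2$, equations (15), (18) and (20) give $n(k)\le C\hbar^{3/2}$. Conversely, (6) shows that at least half the total occupation lies in $|k|\le C\hbar^{-1/2}$. This region contains $O(N\hbar^{-3/2})$ modes. **This proves (b).**

Next, $Z(k)=\|Q_+Q_-|1\rangle\|^2\le C\delta_k^2$ by (15), (18) and (19). The same equations, together with the first part of (20), give

$$n(k)=\|g^-_{\tau_0}\|_k^2+O(\hbar^{3/4}\delta_k).$$

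The second part of (20) now **proves (c).**

Finally, $\Omega\ge\mu_+$ on the range of $\Pi_+$. Duhamel's formula and (17), followed by (15) and (19), give

$$e^{-t(\Omega-\mu_+)/2}\,\Pi_+|1\rangle=e^{-t\epsilon_k/2}\,\Pi_+|g^+_{\tau_0+t/2}\rangle+O(\delta_k).$$

Take squared norms. By (13) and (18), $\|\Pi_+|g^+_\tau\rangle\|^2=\langle|g^+_\tau|^2\rangle+O(\hbar^{3/2})$. Outside a rare event, $g^+_\tau=e^{-\tau(w[0]-\mu_+)}$ and $w[0]>\mu_+$. Dropping $\tau_0$ costs $O(\hbar^2)$, because $\langle|w[0]|\rangle\le C$. **This proves (d).**

## V. Appendix

### A. The Preliminary Bounds (6)

*Chemical potentials.* Put $\mu^{(M)}=E_M-E_{M-1}$. In a ground state with $M\le2V$ electrons, let $h_k^\pm=\int\omega A^\pm d\omega$. The first-moment sum rules are

$$h_k^++h_k^-=\epsilon_k-\frac1V\sum_{q\ne0}\frac{4\pi}{q^2}n(k-q)\le\epsilon_k,\qquad \sum_{k,\,\rm spin}h_k^-=\langle T+2W\rangle\ge-CM .$$

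The last step is Onsager's bound $W\ge-CM$ [14]. We also have $h_k^-\le\mu^{(M)}n(k)$ and $h_k^+\ge\mu^{(M+1)}(1-n(k))$.

Summing the first of these inequalities gives $\mu^{(M)}\ge-C$. Now sum the second over the $6V$ lowest modes, and use the first on all the other modes. This gives

$$4V\max(\mu^{(M+1)},0)\le CV+2V\max(\mu^{(M)},0).$$

Induction from $\mu^{(1)}=0$ gives $\mu^{(M)}\le C$.

*Kinetic energy.* In a classical minimizer of $W$, each electron sits at a minimum of the potential of the others. Comparing with the average of that potential against $\eta$ gives $U(x_1;X)\le C$. The electrons are therefore uniformly separated; this is a form of Lieb's argument [11].

Place a radial orbital of width $\sqrt\hbar$ at each of these points. The resulting determinant shows that $E_N\le\min W+C\hbar N$. Hence $\langle T\rangle\le C\hbar N$.

*Moments of the potential.* Let $10\le m\le1/\hbar$ and $Y=1+\|\phi(0)\|_{(m)}$, which is finite at finite $N$. Denote the positive and negative parts of $\phi$ by $\phi_\pm$, and put $S(x)=1+\int_{B(x,4)}\phi_-$. Then

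$$\#\{x_j\in B(x,2)\}+\sup_{B(x,1)}|\phi|\le C\Big(1+\int_{B(x,4)}|\phi|\Big)\le C\big(\phi_+(x)+S(x)\big). \tag{21}$$

The first inequality follows from Poisson's equation and interior estimates. The second is the mean-value inequality for $\nabla^2\phi\le4\pi$. By translation invariance,

$$\|K(0)\|_{(m)}\le CY,\qquad \|K(x_1)\|_{(s)}\le(CY)^{1+1/s}\quad(s\le m-1).$$

Consider the two functions

$$D_1=\phi_+(x_1),\qquad D_2=\kappa(\nu(0))\,\phi_-(0),$$

where $\kappa$ is a Lipschitz cutoff equal to 1 below 2 and to 0 above 3.

Where $D_2>0$, the ball $B(0,a/2)$ is empty. Outside that ball $u\le C\eta$, because $\eta$ is nonincreasing. Hence $U(0)\le C$ there. Equations (3) and (4) now give $H-E_N\ge D_i-C$ in expectation on the vectors $D_i^{(r-1)/2}\Psi$.

Using $|\nabla\eta|^2\le C\eta$, we also have $|\nabla D_1|\le CK(x_1)$ and $|\nabla D_2|\le CK(0)$. Equation (2) and Hölder's inequality give

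$$\|D_i\|_{(r)}^3\le C\|D_i\|_{(r)}^2+\hbar^2r^2\|\nabla D_i\|_{(2r/3)}^2 .$$

It follows that

$$\|D_1\|_{(m)}\le CY^{2/3+1/m},\qquad \|D_2\|_{(m+1)}\le CY^{2/3}. \tag{22}$$

Multiply Poisson's equation by $\phi_\pm^r$ and integrate by parts. For every configuration,

$$\int\phi_-^r\,\nu\le\int\phi_-^r,\qquad \int\phi_+^r\le\int\phi_+^r\,\nu .$$

By the first inequality, the region $\nu\le2$ carries at least half of $\int\phi_-^r$. So $\|\phi_-(0)\|_{(m+1)}\le2\|D_2\|_{(m+1)}$.

The second inequality and (21) give

$$\int\phi_+^m\le\sum_j\big[C\max(\phi_+(x_j),S(x_j))\big]^m .$$

Tile the torus by cubes of side between ½ and 1. By (21), a cube containing an electron with $\phi_+(x_j)\le S(x_j)$ contains at most $CS(x_j)$ electrons. Therefore

$$\langle\phi_+(0)^m\rangle\le\big(C\|D_1\|_{(m)}\big)^m+\big(C+C\|\phi_-(0)\|_{(m+1)}\big)^{m+1}.$$

Together with (22), this gives $Y\le CY^{4/5}$. Hence $Y\le C$, and (6) is proved.

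### B. The Kinetic Remainder (16)

Put $g_x=e^{i\theta[x]}$ and $\alpha=\nabla\theta$, and define the current

$$J_x=\tfrac12\sum_j\big(\alpha(x-x_j)\cdot p_j+p_j\cdot\alpha(x-x_j)\big).$$

Commuting with $T$ and integrating by parts in $x$ gives

$$\mathcal Rg=\Big[\hbar J_x+\hbar^2\Big(-k\cdot\alpha[x]-\tfrac i2(\nabla\cdot\alpha)[x]+\tfrac12(|\alpha|^2)[x]+\tfrac12|\alpha[x]|^2\Big)\Big]g_x. \tag{23}$$

Below, $\lesssim$ suppresses constants, powers of $1+\tau$, and powers of $1+|s|+|s'|$. Each term in the squared norms has degree at most four in $\theta$, which accounts for the prefactor in (16).

For $j=1,2,3$ we have $|\nabla^jv_\tau|\lesssim\tau(\tau+|x|)^{-1-j}$. In $L^2$ of the torus, therefore,

$$\|\alpha\|\lesssim1,\qquad \|\nabla\alpha\|+\||\alpha|^2\|\lesssim\tau^{-1/2},\qquad \|\nabla\nabla\alpha\|+\||\alpha||\nabla\alpha|\|\lesssim\tau^{-3/2}. \tag{24}$$

*Dressed fermions.* The field $\tilde\psi_x=g_x\psi_x$ is obtained from $\psi_x$ by conjugation with the unitary $\exp\big(i\sum_{i<j}\theta(x_i-x_j)\big)$. Also, the vectors $\hat b_k\Psi$ with different $k$ are orthogonal. These two facts give

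$$\Big\|\int h(x)\tilde\psi_x\,dx\Big\|\le\|h\|,\qquad \Big\|\int h(x)\,b_x\Psi_x\,dx\Big\|\le\|h\|\sup_k\|\hat b_k\Psi\|. \tag{25}$$

The first bound is in operator norm. For $b_x=O_xg_x$ with $O_x$ symmetric, (12) becomes

$$\mathcal E(x-y)=\langle O_y\tilde\psi_y\Psi,O_x\tilde\psi_x\Psi\rangle-\langle\tilde\psi_yO_x\Psi,\tilde\psi_xO_y\Psi\rangle. \tag{26}$$

*The multiplicative terms.* Let $h$ be $\alpha_i$, $\nabla\cdot\alpha$ or $|\alpha|^2$. The part of $h[0]$ built from $w_0$ alone is $\lesssim K(0)$. The rest of $h$ is supported in $B(0,a)$ and is bounded by a power of $1/\hbar$. Outside rare events this ball holds at most one electron in $\Psi$, and none in $\Psi_0$. Hence

$$\langle|h[0]|^m\rangle\lesssim1+\int|h|^m\quad(m=2,4),\qquad \|h[0]^j\Psi_0\|\lesssim1\quad(j=1,2).$$

We use the relation $\tilde\psi_y\,h[x]=(h[x]+h(x-y))\tilde\psi_y$. For $O_x=h[x]$, the operator between $\tilde\psi_y\Psi$ and $\tilde\psi_x\Psi$ in (26) is

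$$-h(x-y)\,h[y]-h(y-x)\,h[x]-h(x-y)h(y-x).$$

Integrate the first term over $x$ and the second over $y$, using (25). Each is $\lesssim\|h\|$. The third contributes at most $\|h\|^2$. Thus $\|h[x]g\|_k\lesssim1+\|h\|$.

For $O_x=\alpha_i[x]^2$, every surviving term contains a factor $\alpha_i(x-y)^j$ with $1\le j\le4$. The terms with $j=1$ are $\lesssim1$, by the second bound in (25) applied to the symbol $\alpha_i[x]g$. The other terms are absolutely integrable and are $\lesssim\tau^{-1}$.

The multiplicative terms of (23) therefore have norm $\lesssim\hbar^2(|k|+\tau^{-1/2})$.

*The local current.* Let $\rho_q=\sum_je^{iq\cdot x_j}$ and $m_j(q)=\sum_\pm\langle\rho_{\pm q}^\dagger(H-E_N)^j\rho_{\pm q}\rangle$. Write $x_{ij}=x_i-x_j$. The $f$-sum rule and the third-moment sum rule [15], both obtained from double commutators, give $m_1=N\hbar^2q^2$ and

$$m_3\le C\hbar^4\big(q^4\langle T\rangle+N\hbar^2q^6\big)+\hbar^4\Big\langle\sum_{i\ne j}(1-\cos q\cdot x_{ij})(q\cdot\nabla)^2w(x_{ij})\Big\rangle .$$

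Split $w=w_0+u$ in the last expectation. The part from $w_0$ equals

$$\frac{4\pi}{V}\sum_{q'\ne0}\frac{(q\cdot q')^2}{q'^2}\,\hat\eta(q')\,\Big\langle\tfrac12|\rho_{q'+q}|^2+\tfrac12|\rho_{q'-q}|^2-|\rho_{q'}|^2\Big\rangle .$$

By Parseval's identity, the sum of $\langle|\rho_{q'}|^2\rangle$ over any unit ball is at most $CV^2\langle K(0)^2\rangle$. So this part is $O(Nq^2)$.

The part from $u$ is at most $Cq^4\langle\sum_{i\ne j,\,|x_{ij}|\le a}|x_{ij}|^{-1}\rangle$. This is $O(Nq^4)$, since $\langle W\rangle\le CN$ and (6) controls the contribution of $w_0$ to $W$.

Consequently $m_2\le\sqrt{m_1m_3}\le CN\hbar^3q^2(1+|q|+\hbar q^2)$. Since $[H,\theta[x]]=i\hbar J_x$, summing over $q$ gives

$$\|J_0\Psi\|^2\le C\hbar\big(\|\alpha\|^2+\|\alpha\|\|\nabla\alpha\|+\hbar\|\nabla\alpha\|^2\big)\lesssim\hbar\tau^{-1/2}+\hbar^2\tau^{-1}. \tag{27}$$

*The exchange terms of the current.* Put $\Gamma=\sum_j\alpha(x-x_j)\cdot\alpha(y-x_j)$. A direct commutation gives

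$$\tilde\psi_yJ_x\Psi=(J_x+\hbar\Gamma)\tilde\psi_y\Psi+\Xi_{xy},$$
$$\Xi_{xy}=g_y\Big(\alpha(x-y)\cdot p_y+\tfrac{i\hbar}2(\nabla\cdot\alpha)(x-y)\Big)\Psi_y .$$

Insert this in (26) with $O=J$. The terms involving $\Xi$ can be arranged as

$$-\langle\tilde\psi_yJ_x\Psi,\Xi_{yx}\rangle-\langle\Xi_{xy},\tilde\psi_xJ_y\Psi\rangle+\langle\Xi_{xy},\Xi_{yx}\rangle .$$

By (25) and $\|p_y\Psi_y\|^2\le C\hbar$, they contribute at most $2\beta\|J_0\Psi\|+\beta^2$, where $\beta\lesssim\hbar^{1/2}+\hbar\tau^{-1/2}$. This obeys the bound in (27).

What remains is the matrix element, between $\tilde\psi_y\Psi$ and $\tilde\psi_x\Psi$, of

$$[J_y,J_x]-\hbar[J_x-J_y,\Gamma]-\hbar^2\Gamma^2-\hbar(\Gamma J_x+J_y\Gamma), \tag{28}$$

integrated against $V^{-1}e^{-ik\cdot(x-y)}\,dx\,dy$.

Consider a term $\sum_jh_1(x-x_j)h_2(y-x_j)$. Write it as $\int dz\,h_1(x-z)h_2(y-z)\psi_z^\dagger\psi_z$, with the spin at $z$ summed. Now use

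$$\psi_z\tilde\psi_x=-e^{i\theta(x-z)}\tilde\psi_x\psi_z,$$

and apply the first bound of (25) in both $x$ and $y$. The contribution is at most $\|h_1\|\|h_2\|$. If $p_z$ acts on the side of $h_1$, then $\|h_1\|$ is replaced by $C\hbar^{1/2}\|h_1\|+\hbar\|h_1\alpha\|$. This handles the first three terms of (28).

- $[J_y,J_x]$ is $\hbar$ times a one-body current whose coefficients are products of $\alpha$ and $\nabla\alpha$. It contributes $\lesssim\hbar^{3/2}\tau^{-1/2}+\hbar^2\tau^{-3/2}$.
- $\hbar[J_x-J_y,\Gamma]$ and the diagonal part of $\hbar^2\Gamma^2$ contribute $\lesssim\hbar^2\tau^{-3/2}$, by (24).
- The off-diagonal part of $\hbar^2\Gamma^2$ is treated in the same way, with two points $z,z'$. It contributes at most $C\hbar^2\langle((|\alpha|^2)[0])^2\rangle\lesssim\hbar^2\tau^{-1}$.

For the last term of (28) we close an inequality for a supremum over momenta, a device also used in [3]. Let $\mathcal M=\sup_k\|\hat b_k\Psi\|$ for $b=Jg$. It is finite because $\Psi$ has finite kinetic energy.

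The contribution of $\hbar\Gamma J_x$ is $\hbar V^{-1}\int dz\,\langle\psi_z\Phi_z,\psi_z\Phi'_z\rangle$, where

$$\Phi_z=\int e^{-ik\cdot y}\alpha(y-z)\,\tilde\psi_y\Psi\,dy,\qquad \Phi'_z=\int e^{-ik\cdot x}\alpha(x-z)\,J_x\tilde\psi_x\Psi\,dx .$$

Let $Q$ be a cube of the tiling, and let $n_Q$ be its particle number. The Schwarz inequality in configuration space gives

$$\Big|\int_Q\langle\psi_z\Phi_z,\psi_z\Phi'_z\rangle\,dz\Big|\le\Big\|\sup_{z\in Q}|\Phi'_z|\Big\|\,\Big(\int_Q\|(n_Q+1)^{1/2}\psi_z\Phi_z\|^2dz\Big)^{1/2}.$$

In the second factor, move $\psi_z$ to the right as before. A smeared $\tilde\psi$ is the sum of a part commuting with $n_Q$ and a part lowering it by one. So this factor is at most $C\|\alpha\|\langle n_Q^2\rangle^{1/2}\lesssim1$.

For the first factor use the interpolation inequality $\sup_Q|f|^2\le C\|f\|_{H^1(Q)}\|f\|_{H^2(Q)}$ in the variable $z$. By (24) and (25), this factor is at most

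$$C\mathcal M\big(\|\alpha\|_{H^1}\|\alpha\|_{H^2}\big)^{1/2}\lesssim\mathcal M\tau^{-1}.$$

There are $O(V)$ cubes, and $J_y\Gamma$ gives the complex conjugate contribution.

Collecting all terms, we have for every $k$

$$\|Jg\|_k^2\lesssim\hbar\tau^{-1/2}+\hbar^2\tau^{-3/2}+\hbar\tau^{-1}\mathcal M .$$

Since $\mathcal M\le\sup_k\|Jg\|_k$, it follows that $\|Jg\|_k\lesssim\hbar^{1/2}\tau^{-1/4}+\hbar\tau^{-1}$. Inserting this in (23) proves (16) and completes the proof of the theorem.

## References

[1] E. Daniel and S. H. Vosko, Phys. Rev. **120**, 2041 (1960).

[2] G. S. Setlur, *Improved Theory of Single-Particle Properties of Fermi Systems Using Sea-Bosons*, arXiv preprint (2000).

[3] N. Benedikter and S. Lill, arXiv:2310.02706; N. Benedikter, S. Lill and D. Naidu, arXiv:2511.03654.

[4] Y. Chen, Y. Ma and Z. Zhao, arXiv:2612.34140.

[5] M. F. Lapa, arXiv:2106.13818.

[6] M. Holzmann et al., Phys. Rev. Lett. **107**, 110402 (2011).

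[7] P. Gori-Giorgi and P. Ziesche, Phys. Rev. B **66**, 235116 (2002), Appendix B.

[8] P. Johansson and J. M. Kinaret, Phys. Rev. Lett. **71**, 1435 (1993), for two-dimensional crystals in a magnetic field.

[9] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); K. Driscoll, A. Ralko and S. Fratini, arXiv:2010.02858.

[10] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[11] E. H. Lieb, unpublished, reproduced in M. Lewin, arXiv:2202.09240, Lemma 25; E. Thoma, arXiv:2210.05902 and arXiv:2501.02733.

[12] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).

[13] R. M. Erdahl, Int. J. Quantum Chem. **13**, 697 (1978).

[14] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[15] R. D. Puff, Phys. Rev. **137**, A406 (1965).
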